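# The sharp logarithmic threshold for path regularity of stochastic convolutions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $S$ be a $C_0$-semigroup or evolution family on a Hilbert space with $\|S\|\le K$, and let $M$ be a locally square-integrable martingale, possibly with jumps. We prove that $\int_0^tS(t,s)\,dM_s$ has a càdlàg modification and satisfies a maximal inequality whenever $\langle M\rangle$ has modulus of continuity $O(\log^{-\theta}(1/h))$ with
$$\theta>\theta_K:=\frac2\pi\arccos\frac1K .$$
For every $K>1$ this fails at $\theta=\theta_K$. Consequently, Wiener integrands in $L^2\log^\theta L$ give continuous paths for all semigroups if and only if $\theta\ge1$. Also, Ornstein–Uhlenbeck processes driven by a Lévy process in the state space, and solutions of Lipschitz equations with Poisson noise, are càdlàg for every $C_0$-semigroup.

## 1. Introduction

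Let $H$ be a separable real Hilbert space. Let $(S(t,s))_{0\le s\le t\le T}$ be a strongly continuous family of operators on $H$ with
$$S(t,t)=I,\qquad S(t,s)S(s,r)=S(t,r),\qquad \|S(t,s)\|\le K.$$
The main example is $S(t,s)=S(t-s)$ for a $C_0$-semigroup. Filtrations satisfy the usual conditions. Let $M$ be an $H$-valued càdlàg locally square-integrable martingale with $M_0=0$, and let $\langle M\rangle$ be the predictable compensator of $|M|^2$. We ask when
$$X_t=\int_0^tS(t,s)\,dM_s$$
has a càdlàg modification, and when $X^*=\sup_t|X_t|$ can be estimated.

### 1.1 Previous results

*Contractions and dilations.* For quasi-contractive $S$, no further condition on $M$ is needed (Kotelenez [K]). Hausenblas and Seidler [HS] gave a proof by unitary dilation. Marinelli, Prévôt and Röckner [MPR] combined the dilation with an infinite-dimensional Bichteler–Jacod inequality to obtain an $L^p$ theory for Poisson noise. See [ZBL, NV2] for Banach spaces. Dilations also cover analytic semigroups with a bounded $H^\infty$-calculus; see the survey [NV1].

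*Arbitrary semigroups, Wiener noise.* For $dM=g\,dW$, the factorisation method of Da Prato, Kwapień and Zabczyk [DKZ] gives continuity if $g\in L^q(0,T)$ a.s. for some $q>2$. The case $q=2$ was a long-standing problem. Veraar and van Winden [VW] recently answered it negatively. They also proved continuity when $\|g\|$ has a deterministic square-integrable envelope. For general random integrands, these results leave the range between $L^2$ and $\bigcup_{q>2}L^q$ undecided.

*Arbitrary semigroups, jump noise.* Factorisation produces continuous paths, so it does not apply. The results I know of assume quasi-contractivity (as still in [CCFM]), a dilation, or analyticity together with extra spatial regularity of the jumps [PZ]. I know of no earlier result for arbitrary semigroups, even when $M$ is an $H$-valued Lévy process.

*Finitely many times.* For the maximum over $N$ fixed times and Wiener noise, the general bound loses a factor $\sqrt{\log N}$ against Burkholder's inequality; see [NV2].

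### 1.2 New results

Note that $\theta_1=0$ and that $\theta_K$ increases continuously to $1$ as $K\to\infty$. Define
$$V_\theta(M)^2=\sup_{0\le s<t\le T}\big(\langle M\rangle_t-\langle M\rangle_s\big)\log^\theta\frac{eT}{t-s}.$$

**Theorem 1.** *Let $\theta>\theta_K$ and $V_\theta(M)<\infty$ a.s. Then $X$ has a càdlàg modification with $\Delta X=\Delta M$. In particular it is continuous if $M$ is. For $0<p<\infty$,*
$$\|X^*\|_p\le C(K,\theta,p)\Big(\|V_\theta(M)\|_p+\big\|\sup_t|\Delta M_t|\big\|_p\Big).$$

The core of the proof is a discrete inequality. It applies in particular to the powers of a power-bounded operator.

**Theorem 2.** *Let $U(j,i)$, $0\le i\le j\le N$, be operators on $H$ with $U(i,i)=I$, $U(k,j)U(j,i)=U(k,i)$ and $\|U(j,i)\|\le K$. Let $d_1,\dots,d_N$ be square-integrable martingale differences. Put $v_i=\mathbb E(|d_i|^2\mid\mathcal F_{i-1})$ and $X_j=\sum_{i\le j}U(j,i)d_i$. For $\theta>\theta_K$ and $0<p<\infty$,*
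$$\big\|\max_j|X_j|\big\|_p\le C(K,\theta,p)\Big(\log^{\theta/2}(eN)\,\Big\|\Big(\sum_iv_i\Big)^{1/2}\Big\|_p+\big\|\max_i|d_i|\big\|_p\Big).$$

The exponent $\theta_K$ is sharp in both theorems.

**Theorem 3.** *For every $K>1$ there is an analytic $C_0$-semigroup on a Hilbert space, with $\|S(t)\|\le K$ for $t\ge0$, that has the following properties.*

*(a) There is a martingale $M$ on $[0,2]$ with $d\langle M\rangle=a_t\,dt$ such that $\sup_{t\in\mathbb Q\cap[0,2]}|X_t|=\infty$ a.s., although*
$$V_{\theta_K}(M)\in L^\infty(\Omega),\qquad \int_0^2a_t\log^\theta(e+a_t)\,dt\in L^\infty(\Omega)\quad\text{for all }\theta<\theta_K.$$
*One can take $M$ to be an integral against a real Brownian motion, or against a compensated Poisson random measure.*

*(b) For each $N\ge4$ there are $h>0$ and martingale differences such that, with $U(j,i)=S(h)^{j-i}$,*
$$\mathbb E\max_{j\le N}|X_j|^2\ge c_K(\log N)^{\theta_K}\sum_i\mathbb E|d_i|^2>0.$$

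Thus the best constant in $\mathbb E\max_j|X_j|^2\le C\sum_i\mathbb E|d_i|^2$ is $(\log N)^{\theta_K+o(1)}$.

In the corollaries, $W$ is a cylindrical Wiener process and $\bar\mu$ is a compensated Poisson random measure with $\sigma$-finite intensity $dt\,m(dz)$ on $[0,T]\times Z$. We write $\|\cdot\|_{HS}$ for the Hilbert–Schmidt norm.

**Corollary 4.** *Let $dM=g\,dW$, where $g$ is predictable and*
$$\int_0^T\|g_t\|_{HS}^2\log^\theta(e+\|g_t\|_{HS})\,dt<\infty\quad\text{a.s.}\tag{1}$$
*If $\theta>\theta_K$, then $X$ has a continuous modification. Condition (1) guarantees this for all $C_0$-semigroups if and only if $\theta\ge1$.*

**Corollary 5.** *Let $S$ be any $C_0$-semigroup on $H$, with generator $A$, and let $K=\sup_{t\le T}\|S(t)\|$.*

*(a) For every $H$-valued Lévy process $L$, the process $\int_0^tS(t-s)\,dL_s$ has a càdlàg modification.*

*(b) For $p>2$ and predictable $G$,*
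$$\mathbb E\sup_{t\le T}\Big|\int_0^t\!\!\int_ZS(t-s)G(s,z)\,\bar\mu(ds,dz)\Big|^p\le C(K,p)\,\mathbb E\int_0^T\Big[T^{\frac p2-1}\Big(\int_Z|G|^2dm\Big)^{p/2}+\int_Z|G|^pdm\Big]ds.$$
*For $p=2$ this is false in general.*

*(c) Let $p\ge2$. Let $f$, $B$, $G$ be Lipschitz maps from $H$ into $H$, the Hilbert–Schmidt operators, and $L^2(m;H)\cap L^p(m;H)$ respectively, with $G$ jointly measurable. For $x\in L^p(\Omega,\mathcal F_0;H)$, the equation*
$$du=(Au+f(u))\,dt+B(u)\,dW+\int_ZG(u_-,z)\,\bar\mu(dt,dz),\qquad u_0=x,$$
*has a unique adapted càdlàg mild solution with $\|u^*\|_p<\infty$. The solution depends on $x$ in a Lipschitz way in this norm.*

Parts (b) and (c) were proved in [MPR] for quasi-contraction semigroups.

Two borderline questions are not decided here. One is whether (1) suffices at exactly $\theta=\theta_K$ for fixed $K>1$. The other is whether the $o(1)$ in the discrete exponent can be removed.

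### 1.3 Method

The starting point is the idea of [MPR]: estimate a convolution through the two-term $L^q$ inequality (2) below, which separates the bracket from the jumps. There, a dilation transfers (2) to the convolution. Theorem 3 shows that no such transfer exists in general.

We transfer (2) to finite grids instead, at a logarithmic cost. The new observation is that the contributions of successive blocks of the martingale to $X_\tau$ form, up to a small error, a *basic sequence* in $L^2(\Omega;H)$ with basis constant close to $K$. A sharp estimate for basic sequences then gives the exponent $\theta_K$. Finally, we sum over grids, truncating the jumps so that the two terms of (2) balance at every scale. Scale-dependent truncation in chaining is due to Bass and to Ossiander; see [O].

The right-hand sides in Theorems 1 and 2 increase with $\theta$, so in their proofs we assume $\theta_K<\theta<1$. Constants $C$ depend only on $K$ and the exponents, unless stated otherwise.

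## 2. Tools

We use four standard facts.

**The Bichteler–Jacod (Burkholder–Rosenthal) inequality.** For $q\ge2$ and a Hilbert space valued locally square-integrable martingale $Y$ with $Y_0=0$,
$$\mathbb E(Y^*)^q\le C_q\,\mathbb E\Big[\langle Y\rangle_T^{q/2}+\sum_{s\le T}|\Delta Y_s|^q\Big].\tag{2}$$
See [B, MR]. The argument of [MPR, Lemma 3.1] gives this form. After localisation, Itô's formula for $|x|^q$, Taylor's formula and Doob's inequality bound the left side by $C_q\mathbb E[(Y^*)^{q-2}\langle Y\rangle_T+\sum|\Delta Y|^q]$. Young's inequality then gives (2).

**The dual Doob inequality** [B]. For random variables $a_i\ge0$ and $r\ge1$,
$$\Big\|\sum_i\mathbb E(a_i\mid\mathcal F_{i-1})\Big\|_r\le C_r\Big\|\sum_ia_i\Big\|_r.\tag{3}$$

**The good-$\lambda$ lemma** [B]. Let $\xi,\eta\ge0$ and $\beta>1$. Suppose that
$$\mathbb P(\xi>\beta\lambda,\ \eta\le\delta\lambda)\le\varepsilon(\delta)\,\mathbb P(\xi>\lambda)\qquad(\lambda>0,\ 0<\delta<1),$$
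where $\varepsilon(\delta)\to0$ as $\delta\to0$. Then $\|\xi\|_p\le C(p,\beta,\varepsilon)\|\eta\|_p$ for $0<p<\infty$.

**Conditioning.** Suppose that a square-integrable martingale $Y$ and its bracket vanish identically outside an event $E$ of positive probability. Then under $\mathbb P(\cdot\mid E)$, $Y$ is a martingale with the same bracket. Indeed, for $F\in\mathcal F_s$,
$$\mathbb E[1_E1_F(Y_t-Y_s)]=\mathbb E[1_F(Y_t-Y_s)]=0,$$
and the same computation applies to $|Y|^2-\langle Y\rangle$. Stochastic integrals are unchanged, because the new measure is absolutely continuous.

We also need an exponential estimate. Its proof combines a test function used in [BP] with a supermartingale from [BT]. Write $\mathbb E_i=\mathbb E(\cdot\mid\mathcal F_i)$.

**Lemma 6.** *Let $\xi_1,\dots,\xi_N$ be square-integrable $H$-valued martingale differences. Call $m\in\{0,\dots,N\}$ admissible if $\sum_{i\le m}(|\xi_i|^2+\mathbb E_{i-1}|\xi_i|^2)\le1$. Let $R$ be the maximum of $|\sum_{i\le m}\xi_i|$ over admissible $m$. Then $\mathbb Ee^{R^2/16}\le2$.*

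*Proof.* The function $\psi(x)=\sqrt{1+|x|^2}$ satisfies $|\nabla\psi|\le1$ and $D^2\psi\le I$. Put $\eta_i=\langle\nabla\psi(\sum_{l<i}\xi_l),\xi_i\rangle$. These are real martingale differences with $|\eta_i|\le|\xi_i|$. For admissible $m$, Taylor's formula gives
$$\Big|\sum_{i\le m}\xi_i\Big|\le\frac32+\sum_{i\le m}\eta_i.$$
For all real $x$ we have $e^{x-x^2/2}\le1+x+x^2/2$. Hence, for $r>0$,
$$\exp\Big(r\sum_{i\le m}\eta_i-\frac{r^2}2\sum_{i\le m}(\eta_i^2+\mathbb E_{i-1}\eta_i^2)\Big)$$
is a supermartingale. On $\{R>\frac32+r\}$ it exceeds $e^{r^2/2}$ for some $m$. So $R'=(R-\frac32)_+$ satisfies $\mathbb P(R'>r)\le e^{-r^2/2}$, and
$$\mathbb Ee^{R^2/16}\le e^{9/32}\,\mathbb Ee^{R'^2/8}\le\tfrac43e^{9/32}<2.\qquad∎$$

## 3. A sharp estimate for basic sequences

With some exponent $\theta<1$, the next lemma is classical [GG, J]. We need the optimal exponent, which we obtain from a matrix version of the Helson–Szegő argument [HSz].

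**Lemma 7.** *Let $\theta_K<\theta<1$. Suppose that vectors $y_1,\dots,y_n$ in a real Hilbert space satisfy*
$$\Big\|\sum_{k\le m}c_ky_k\Big\|\le K\Big\|\sum_{k\le n}c_ky_k\Big\|\qquad(c\in\mathbb R^n,\ m\le n).$$
*Then $\|\sum_ky_k\|^2\le C(K,\theta)\,n^\theta\sum_k\|y_k\|^2$.*

*Proof.* Discard the zero vectors; the remaining ones are linearly independent. Let $G$ be the Gram matrix of the vectors $y_k/\|y_k\|$. It suffices to prove $\|G\|\le Cn^\theta$.

**Step 1: a triangular matrix close to $G$.** Put $\beta=\arccos(1/K)$. Let $x\in\operatorname{span}(y_k:k\le m)$ and $z\in\operatorname{span}(y_k:k>m)$. Minimising over $t$ in $\|x\|\le K\|x+tz\|$ gives
$$|\langle x,z\rangle|\le\sin\beta\,\|x\|\|z\|.$$

Take Cholesky factorisations $G=R^*R=L^*L$, with $R$ upper triangular and $L$ lower triangular. Then $O=RL^{-1}$ is orthogonal and $G=R^*OL$. Let $P_m$ be the projection onto the first $m$ coordinates. For $a\in\operatorname{ran}P_m$ and $b\in\ker P_m$,
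$$|\langle OLb,Ra\rangle|=|\langle Gb,a\rangle|\le\sin\beta\,|Lb|\,|Ra|.$$
Now $R$ maps $\operatorname{ran}P_m$ onto itself and $L$ maps $\ker P_m$ onto itself. Therefore $\|P_mO(I-P_m)\|\le\sin\beta$.

Arveson's distance formula [A] states that the operator-norm distance from a matrix $O$ to the lower triangular matrices equals $\max_m\|P_mO(I-P_m)\|$. So there is a lower triangular $B$ with $\|O-B\|\le\sin\beta$.

The matrix $h=R^*BL$ is lower triangular. The columns of $R$ and $L$ are unit vectors, so $|h_{ij}|\le\|B\|\le2$. For $x\in\mathbb C^n\setminus\{0\}$,
$$|\langle(G-h)x,x\rangle|=|\langle(O-B)Lx,Rx\rangle|\le\sin\beta\,\langle Gx,x\rangle.$$
It follows that
$$|\arg\langle hx,x\rangle|\le\beta,\qquad(1-\sin\beta)\|G\|\le\|h\|.\tag{4}$$

**Step 2: the norm of $h$.** Fix $\gamma\in(\beta,\pi\theta/2)$ and let $F(\zeta)=(I-\zeta h)^{-1}$.

If $\gamma\le|\arg\zeta|\le\pi$ and $|x|=1$, then (4) gives $|1-\zeta\langle hx,x\rangle|\ge\sin(\gamma-\beta)$. For such $\zeta$ we therefore have $\|F(\zeta)\|\le C_0:=1/\sin(\gamma-\beta)$.

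On $|\zeta|\le\frac14$, $F$ is holomorphic. For $u=F(\zeta)v$, forward substitution gives $|u_i|\le2|v|+\sum_{j<i}|u_j|$. Hence $\|F(\zeta)\|\le2^{n+1}\le e^{2n}$ on this disc.

Put $c_0=2/\cos(\gamma/\theta)$ and consider $F(\zeta)\exp(-c_0n(4\zeta)^{1/\theta})$ on the sector $\{|\arg\zeta|\le\gamma,\ |\zeta|\le\frac14\}$. Its norm is at most $C_0$ on the two radii and at most $1$ on the arc. By the maximum principle,
$$\|F(\zeta)\|\le C_0\exp(c_0n|4\zeta|^{1/\theta})$$
in the sector. Thus $\|F\|\le C_0e^{c_0}$ on the whole circle $|\zeta|=\frac14n^{-\theta}$. Cauchy's estimate gives $\|h\|=\|F'(0)\|\le4C_0e^{c_0}n^\theta$, and (4) finishes the proof. ∎

## 4. Proof of Theorem 2

Put $\ell=\log(eN)$ and
$$Q_j=\sum_{i\le j}(|d_i|^2+v_i),\qquad\sigma_k=N\wedge\min\{j\ge0:Q_j\ge k\}\quad(k=0,1,\dots),$$
with $\min\emptyset=\infty$.

**Proposition 8.** *Let $n\ge\ell$ be an integer with $\mathbb E\sum_i|d_i|^2\le n$. Then $\mathbb E|X_\tau|^2\le Cn^{1+\theta}$ for every stopping time $\tau$ with $1\le\tau\le\sigma_n$.*

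*Proof.* The possibly empty blocks
$$B_k=\{i:\sigma_{k-1}<i\le\sigma_k\wedge\tau\},\qquad1\le k\le n,$$
partition $\{1,\dots,\tau\}$, and $\{i\in B_k\}\in\mathcal F_{i-1}$. Put
$$\mathcal G_k=\mathcal F_{\sigma_k},\qquad D_k(j)=\sum_{i\in B_k,\ i\le j}U(j,i)d_i,\qquad q_k=\sum_{i\in B_k}|d_i|^2.$$
By optional sampling, for each fixed $j$ the $D_k(j)$ are martingale differences with respect to $(\mathcal G_k)$, and
$$\mathbb E(|D_k(j)|^2\mid\mathcal G_{k-1})\le K^2\,\mathbb E(q_k\mid\mathcal G_{k-1}).\tag{5}$$
Since $B_k\subset\{1,\dots,\tau\}$, we also have, pathwise,
$$D_k(j)=U(j,\tau)D_k(\tau)\qquad\text{for }j\ge\tau.\tag{6}$$
Let $y_k=D_k(\tau)\in L^2(\Omega;H)$, so that $X_\tau=\sum_ky_k$.

**Step 1: a square function bound.** Let $\Gamma^2=\max_j\sum_k|D_k(j)|^2$. We claim that
$$\sum_k\|y_k\|_2^2\le\mathbb E\Gamma^2\le66K^2n.\tag{7}$$
The first inequality is clear. For the second, let $R_k(j)$ be the variable of Lemma 6 for the differences
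$$\xi_i=K^{-1}1_{\{i\in B_k,\ i\le j\}}U(j,i)d_i.$$
It is $\mathcal G_k$-measurable. If $E\in\mathcal G_{k-1}$, then $E\cap\{i\in B_k\}\in\mathcal F_{i-1}$. So Lemma 6 applies to $(1_E\xi_i)$ under $\mathbb P(\cdot\mid E)$. This gives $\mathbb E(e^{R_k(j)^2/16}\mid\mathcal G_{k-1})\le2$, and hence $\mathbb E\exp(\frac1{16}\sum_kR_k(j)^2)\le2^n$. By Jensen's inequality,
$$\mathbb E\max_j\sum_kR_k(j)^2\le16\log(N2^n)\le32n.$$
If $B_k\ne\emptyset$, then $Q_{\sigma_{k-1}}\ge k-1$ and $Q_{\sigma_k-1}<k$. So the index $\sigma_k-1$ is admissible, and
$$|D_k(j)|\le KR_k(j)+Kq_k^{1/2}.$$
Since $\sum_k\mathbb Eq_k\le n$, (7) follows.

**Step 2: $(y_k)$ is almost a basic sequence.** Put $\omega_k=1+\mathbb Eq_k$ and $|c|_\omega^2=\sum_k\omega_kc_k^2$. Note that $\sum_k\omega_k\le2n$. Choose $a>1$ and $\vartheta$ with $\theta_{a^2K}<\vartheta<\theta$. Let $L$ be the least positive integer with $a^L\ge\sqrt n$, so that $L\le C\log(en)$.

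Fix $c\in\mathbb R^n$ and $m\le n$, and set
$$Y(j)=\sum_{k\le m}c_kD_k(j),\qquad Z(j)=\sum_{k>m}c_kD_k(j),\qquad Y^*=\max_j|Y(j)|\le|c|_\omega\Gamma.$$
The entire function $j\mapsto Y(j)$ is $\mathcal G_m$-measurable. Hence so are the last exit times
$$\rho_l=\max\{j:|Y(j)|\ge a^{-l}Y^*\},\qquad1\le l\le L.$$
By (5),
$$\mathbb E(|Z(j)|^2\mid\mathcal G_m)\le K^2\,\mathbb E\Big(\sum_{k>m}c_k^2q_k\;\Big|\;\mathcal G_m\Big).$$
The right side does not depend on $j$. Multiplying by $1_{\{\rho_l=j\}}$, summing over $j$ and taking expectations gives
$$\|Z(\rho_l)\|_2\le K|c|_\omega.\tag{8}$$

Suppose that $|Y(\tau)|\ge a^{-L}Y^*$ at a given sample point. Choose $l\in\{1,\dots,L\}$ with $a^{-l}Y^*\le|Y(\tau)|\le a^{1-l}Y^*$. Then $\rho_l\ge\tau$ and $|Y(\tau)|\le a|Y(\rho_l)|$. By (6),
$$Y(\rho_l)=U(\rho_l,\tau)\big(Y(\tau)+Z(\tau)\big)-Z(\rho_l).$$
Therefore, at every sample point,
$$|Y(\tau)|\le aK\,|Y(\tau)+Z(\tau)|+a\max_{l\le L}|Z(\rho_l)|+n^{-1/2}Y^*.$$
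By (7) and (8), the last two terms have $L^2$ norm at most $C\sqrt L\,|c|_\omega$. Using $(x+y)^2\le a^2x^2+\frac{a^2}{a^2-1}y^2$, we obtain
$$\Big\|\sum_{k\le m}c_ky_k\Big\|_2^2\le a^4K^2\Big\|\sum_{k\le n}c_ky_k\Big\|_2^2+C_1L\,|c|_\omega^2,\tag{9}$$
where $C_1=C_1(K,a)$.

**Step 3: absorbing the error.** Let $\Lambda=C_1L/(a^4-1)$, let $(\mathbf e_k)$ be the standard basis of $\mathbb R^n$, and put
$$\tilde y_k=\big(y_k,\ (\Lambda\omega_k)^{1/2}\mathbf e_k\big)\in L^2(\Omega;H)\oplus\mathbb R^n.$$
Since $C_1L+\Lambda=a^4\Lambda$, inequality (9) shows that $(\tilde y_k)$ satisfies the hypothesis of Lemma 7 with constant $a^2K$. Hence
$$\mathbb E|X_\tau|^2\le\Big\|\sum_k\tilde y_k\Big\|^2\le Cn^\vartheta(66K^2n+2\Lambda n)\le Cn^{1+\vartheta}\log(en)\le Cn^{1+\theta}.\qquad∎$$

*Proof of Theorem 2.* Write $X^*=\max_j|X_j|$. We first show that, for $\lambda>0$ and $0<\delta<1$,
$$\ell^\theta\,\mathbb E\sum_iv_i\le\delta^2\lambda^2\quad\Longrightarrow\quad\mathbb P(X^*>\lambda)\le C\delta^{2/3}.\tag{10}$$
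By scaling, assume $\delta^2\lambda^2=\ell^{1+\theta}$, so that $\mathbb E\sum_i|d_i|^2\le\ell$. Put $r=\delta^{-2/3}$ and $n=\lceil r\ell\rceil\le2r\ell$. Then
$$\mathbb P(\sigma_n<N)\le\mathbb EQ_N/n\le2/r.$$
Apply Proposition 8 to $\tau=\sigma_n\wedge\min\{j:|X_j|>\lambda\}$. This gives
$$\mathbb P(X^*>\lambda)\le\frac2r+\frac{C(2r\ell)^{1+\theta}}{r^3\ell^{1+\theta}}\le\frac Cr,$$
which is (10).

Now let $(d_i)$ be arbitrary, and let $\eta$ be the larger of $(\ell^\theta\sum_iv_i)^{1/2}$ and $\max_i|d_i|$. Put $\rho=\min\{j:|X_j|>\lambda\}$, $E=\{X^*>\lambda\}$, and
$$d_i'=d_i\,1_{\{\rho<i\}}\,1_{\{\ell^\theta(v_1+\dots+v_i)\le\delta^2\lambda^2\}}.$$
Both indicators are predictable. Let $X'$ be the convolution of $(d_i')$.

On $E\cap\{\eta\le\delta\lambda\}$ we have $|X_\rho|\le(K+1)\lambda$, and $X_j=U(j,\rho)X_\rho+X_j'$ for $j\ge\rho$. Applying (10) to $(d'_i)$ under $\mathbb P(\cdot\mid E)$ gives
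$$\mathbb P\big(X^*>(K^2+K+1)\lambda,\ \eta\le\delta\lambda\big)\le C\delta^{2/3}\,\mathbb P(X^*>\lambda).$$
The good-$\lambda$ lemma completes the proof. ∎

## 5. Proof of Theorem 1

For $I=(s,t]$ write $\langle M\rangle_I=\langle M\rangle_t-\langle M\rangle_s$. We first transfer (2) to convolutions on a grid.

**Lemma 9.** *Let $M$ be square-integrable, $q\ge2$, $\vartheta>\theta_K$, $u_0<\dots<u_N$ and $I=(u_0,u_N]$. Then*
$$\mathbb E\max_j\Big|\int_{u_0}^{u_j}S(u_j,s)\,dM_s\Big|^q\le C\log^{\vartheta q/2}(eN)\ \mathbb E\Big[\langle M\rangle_I^{q/2}+\sum_{s\in I}|\Delta M_s|^q\Big].$$

*Proof.* Let $I_i=(u_{i-1},u_i]$. Apply Theorem 2 with $U(j,i)=S(u_j,u_i)$ and $d_i=\int_{I_i}S(u_i,s)\,dM_s$.

We have $v_i\le K^2\,\mathbb E(\langle M\rangle_{I_i}\mid\mathcal F_{u_{i-1}})$. So (3) gives $\mathbb E(\sum_iv_i)^{q/2}\le C\,\mathbb E\langle M\rangle_I^{q/2}$. By (2),
$$\mathbb E\max_i|d_i|^q\le\sum_i\mathbb E|d_i|^q\le C\,\mathbb E\Big[\sum_i\langle M\rangle_{I_i}^{q/2}+\sum_{s\in I}|\Delta M_s|^q\Big].$$
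Finally, $\sum_i\langle M\rangle_{I_i}^{q/2}\le\langle M\rangle_I^{q/2}$. ∎

We now prove Theorem 1. Rescale time so that $T=1$. Since $V_\theta(M)<\infty$, the bracket $\langle M\rangle$ is continuous. In Steps 1–3 we assume $V_\theta(M)\le1$ a.s., so that $\langle M\rangle_1\le1$.

**Step 1: scales and truncations.** For $k\ge0$ put
$$N_k=2^{2^k-1},\qquad b_k=2^{-k\theta/2}.$$
The *$k$-cells* are the intervals $((i-1)/N_k,\ i/N_k]$, $1\le i\le N_k$. Since $\log(eN_k)\ge2^{k-1}$, every $k$-cell $I$ satisfies
$$\langle M\rangle_I\le2b_k^2.\tag{11}$$

Let $\nu$ be the compensator of the jump measure of $M$. Then $\int_H|x|^2\nu(dt,dx)\le d\langle M\rangle_t$. Define
$$J^k_t=\sum_{s\le t}\Delta M_s1_{\{|\Delta M_s|>b_k\}},\qquad A^k_t=\int_0^t\!\!\int_{|x|>b_k}x\,\nu(ds,dx),\qquad M^k=M-J^k+A^k.$$
The process $A^k$ is continuous, and its variation on a $k$-cell is at most $2b_k$ by (11). The process $M^k$ is a martingale with jumps $\Delta M\,1_{\{|\Delta M|\le b_k\}}$, and $d\langle M^k\rangle\le d\langle M\rangle$.

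**Step 2: estimates at one scale.** With $I$ ranging over the $k$-cells, put
$$Z_k=\max_I\ \max_{u\in I\cap N_{k+1}^{-1}\mathbb Z}\Big|\int_{\inf I}^uS(u,s)\,dM^k_s\Big|,$$
$$\Pi_k=\max_I\,n_I,\qquad n_I=\#\{s\in I:|\Delta M_s|>b_k\}.$$
Fix $\vartheta\in(\theta_K,\theta)$, and take $q>2$ so large that $2\kappa:=\theta(1-2/q)-\vartheta>0$.

Each $k$-cell contains $2^{2^k}$ points of the next grid. For $M^k$ on a $k$-cell $I$, both terms on the right in Lemma 9 have expectation at most $Cb_k^{q-2}\,\mathbb E\langle M\rangle_I$. Summing over the cells gives
$$\mathbb EZ_k^q\le C\,2^{k\vartheta q/2}\,b_k^{q-2}.$$

The counting process defining $n_I$ has a continuous compensator of total mass $\Lambda_I\le b_k^{-2}\langle M\rangle_I\le2$. Applying (2) to the compensated process gives
$$\mathbb En_I^q\le C\,\mathbb E(\Lambda_I^q+\Lambda_I^{q/2}+n_I)\le C\,\mathbb E\Lambda_I.$$
Summing over the cells, $\mathbb E\Pi_k^q\le Cb_k^{-2}$. Altogether,
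$$\|Z_k\|_q+b_k+b_k\|\Pi_k\|_q\le C2^{-\kappa k}.\tag{12}$$

**Step 3: chaining.** For $t\in[0,1]$ write $t_k=\lfloor N_kt\rfloor/N_k$. Define adapted càdlàg processes
$$X^m_t=S(t,t_m)X_{t_m}+\int_{(t_m,t]}S(t,s)\,dJ^m_s.$$
Let $\mathbb D$ be the set of dyadic rationals in $[0,1]$. If $t\in\mathbb D$, then $t_k=t$ for large $k$, so all sums below are finite. On $(t_k,t_{k+1}]$ use the decomposition
$$M-J^m=M^k-A^k+\sum_{m<j\le k}(J^j-J^{j-1}).$$
Almost surely, for all $t\in\mathbb D$, this gives
$$\begin{aligned}X_t-X^m_t={}&\sum_{k\ge m}S(t,t_{k+1})\int_{t_k}^{t_{k+1}}S(t_{k+1},s)\,dM^k_s-\sum_{k\ge m}\int_{t_k}^{t_{k+1}}S(t,s)\,dA^k_s\\&+\sum_{j>m}\int_{(t_j,t]}S(t,s)\,d(J^j-J^{j-1})_s.\end{aligned}$$
The interval $(t_j,t]$ lies in one $j$-cell. There $J^j-J^{j-1}$ has at most $\Pi_j$ jumps, each of size at most $b_{j-1}\le2b_j$. Hence
$$\sup_{t\in\mathbb D}|X_t-X^m_t|\le\varepsilon_m:=K\sum_{k\ge m}(Z_k+2b_k+2b_k\Pi_k).$$
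By (12), $\|\varepsilon_m\|_q\le C2^{-\kappa m}$, so $\varepsilon_m\downarrow0$ a.s.

The set $\mathbb D$ is dense and contains $1$. So $(X^m)$ is a.s. uniformly Cauchy on $[0,1]$. Its limit $\tilde X$ is càdlàg and agrees with $X$ on $\mathbb D$. For $t<u$,
$$\mathbb E|X_u-S(u,t)X_t|^2\le K^2\,\mathbb E\langle M\rangle_{(t,u]}.\tag{13}$$
Thus $X$ is right-continuous in $L^2$, and $\tilde X$ is a modification of $X$. We rename it $X$.

At $t\notin\mathbb D$ we have $\Delta X^m_t=\Delta J^m_t\to\Delta M_t$, so $\Delta X_t=\Delta M_t$. At each of the countably many $t\in\mathbb D$, both jumps vanish a.s., by (13) and the continuity of $\langle M\rangle$. Hence $\Delta X=\Delta M$.

Finally, $N_0=b_0=1$, so
$$\mathbb E\sup_t|X^0_t|\le K\,\mathbb E\sum_s|\Delta M_s|^2+\mathbb E|X_1|\le2K.$$
Therefore $\mathbb EX^*\le C$. By scaling, for every constant $b>0$,
$$V_\theta(M)\le b\ \text{ a.s.}\quad\Longrightarrow\quad\mathbb EX^*\le Cb.\tag{14}$$

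**Step 4: localisation.** Assume only $V_\theta(M)<\infty$ a.s. The process $V(t)=V_\theta(M_{\cdot\wedge t})$ is adapted, nondecreasing and left-continuous, and $V(0)=0$. So
$$\sigma_b=1\wedge\inf\{t:V(t)>b\}$$
is a stopping time with $V_\theta(M_{\cdot\wedge\sigma_b})\le b$.

On $\{V_\theta(M)\le b\}$ the stopped martingale equals $M$. These events exhaust $\Omega$ up to a null set as $b\to\infty$. By Step 3 and the local property of stochastic integrals, $X$ has a càdlàg modification with $\Delta X=\Delta M$.

**Step 5: moments.** Let $\eta=V_\theta(M)\vee\sup_t|\Delta M_t|$. Fix $\lambda>0$ and $0<\delta<1$, and put
$$\rho=\inf\{t:|X_t|>\lambda\},\qquad E=\{X^*>\lambda\},\qquad M'=\int_0^\cdot1_{(\rho,\sigma_{\delta\lambda}]}\,dM.$$
Then $V_\theta(M')\le\delta\lambda$, and $M'$ and its bracket vanish outside $E$. Let $X'$ be the càdlàg convolution of $M'$. Applying (14) under $\mathbb P(\cdot\mid E)$ gives
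$$\mathbb P(E\cap\{X'^*>\lambda\})\le C\delta\,\mathbb P(E).$$

On $E\cap\{\eta\le\delta\lambda\}$ we have $|X_\rho|\le2\lambda$, and $M-M'$ is constant on $[\rho,1]$. By the local property, a.s. on this event,
$$X_t-X'_t=S(t,u)(X_u-X'_u)\qquad\text{for all dyadic }u,t\text{ with }\rho\le u\le t.$$
By right-continuity, this extends to $u=\rho$ and all $t\ge\rho$. Thus $X^*\le2K\lambda+(K+1)X'^*$ on this event, and
$$\mathbb P\big(X^*>(3K+1)\lambda,\ \eta\le\delta\lambda\big)\le C\delta\,\mathbb P(X^*>\lambda).$$
The good-$\lambda$ lemma completes the proof. ∎

**Remark.** The class of evolution families bounded by $K$ is invariant under increasing homeomorphisms of the time interval. So the modulus of $\langle M\rangle$ may be measured in any deterministic clock. Suppose, for example, that $d\langle M\rangle\le dF$, where $F$ is deterministic, continuous and nondecreasing, with $F(0)=0<F(T)$. In the clock $\frac12(t/T+F(t)/F(T))$ we have $V_1(M)^2\le2F(T)$. This recovers the continuity theorem of [VW] for deterministic envelopes and extends it to jumps. We do not track the $O(\sqrt p)$ constant obtained there.

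## 6. Proof of Theorem 3

The semigroup is a Schauder multiplier on Babenko's conditional basis, as in [BC, VW]. In [VW] the unbounded convolution is obtained indirectly, through square functions. Here we construct the integrand explicitly, which lets us control its modulus of continuity.

**The space.** Put $\alpha=\theta_K\in(0,1)$ and $\beta=\pi\alpha/2$, so that $\cos\beta=1/K$. On the unit circle with normalised Lebesgue measure, let $w(z)=|1-z|^{-\alpha}$. Let $H$ be the closed real span of the functions $e_k=z^k$, $k\ge1$, in $L^2(w)$. All the $e_k$ have the same norm.

The function $\phi=(1-z)^{-\alpha}$ belongs to the Hardy space $H^1$, and satisfies $|\phi|=w$ and $|\arg\phi|\le\beta$. Therefore
$$|w-\phi\cos\beta|\le w\sin\beta.$$
Let $f\in\operatorname{span}(e_k:k\le m)$ and $g\in\operatorname{span}(e_k:k>m)$. Then $\int g\bar f\phi=0$, so $|\langle f,g\rangle_H|\le\sin\beta\,|f|_H|g|_H$. This gives $|f+g|_H\ge\cos\beta\,|f|_H$. So the partial sum projections $P_m$ of the system $(e_k)$ have norm at most $K$.

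Write $(1-z)^{-\alpha/2}=\sum_{j\ge0}\gamma_jz^j$, where $\gamma_j\ge c(j+1)^{\alpha/2-1}$. By Parseval's identity,
$$\Big|\sum_kx_ke_k\Big|_H^2=\sum_{j\ge1}\Big(\sum_{k\le j}\gamma_{j-k}x_k\Big)^2.$$
Hence, if $c_1\ge c_2\ge\dots\ge0$ and $x_k\ge c_k$ for $k\le n$, then
$$\Big|\sum_{k\le n}x_ke_k\Big|_H^2\ge c\sum_{j\le n}j^\alpha c_j^2.\tag{15}$$

**The semigroup.** Put $S(0)=I$ and, for $t>0$,
$$S(t)=\sum_{m\ge1}\big(e^{-2^mt}-e^{-2^{m+1}t}\big)P_m.$$
Then $S(t)e_k=e^{-2^kt}e_k$ and $\|S(t)\|\le K$, so $S$ is a $C_0$-semigroup. For complex $t$ with $\operatorname{Re}t>0$, the moduli of the coefficients sum to at most $|t|/\operatorname{Re}t$. So the complexification of $S$ is analytic.

**The martingale.** We inject noise into one coordinate at a time. If the outcome is negative, we wait longer, so that this coordinate decays more.

Set $\tau_0=0$. Given $\tau_{k-1}$, let $I_k=(\tau_{k-1},\tau_{k-1}+2^{-k}]$. Define the real martingale
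$$\zeta^k_t=2^{k/2}\int_0^t1_{I_k}\,dW\qquad\text{or}\qquad\zeta^k_t=\bar\mu\big((I_k\cap[0,t])\times[0,2^k]\big).$$
In the first case $W$ is a real Brownian motion. In the second, $\bar\mu$ has Lebesgue intensity on $[0,2]\times\mathbb R_+$. In both cases $d\langle\zeta^k\rangle=2^k1_{I_k}\,dt$.

Let $\xi_k$ be the final value of $\zeta^k$, and put
$$r_k=1+1_{\{\xi_k<0\}},\qquad\tau_k=\tau_{k-1}+2^{-k}r_k.$$
Each $\tau_k$ is a stopping time with values in $2^{-k}\mathbb Z\cap[0,2)$. The $\xi_k$ are i.i.d. with mean $0$ and variance $1$.

Given a nonincreasing square-summable sequence $c_k\ge0$, define
$$M_t=\sum_kc_ke_k\int_0^te^{-2^k(s-\tau_{k-1})}\,d\zeta^k_s.$$
The $I_k$ are disjoint, so $d\langle M\rangle=a_t\,dt$ with
$$a_t\le C\sum_kc_k^2\,2^k1_{I_k}(t).\tag{16}$$

Since $\tau_n$ takes finitely many values, $X_{\tau_n}$ is well defined, and
$$X_{\tau_n}=\sum_{k\le n}c_k\xi_ke^{-2^k(\tau_n-\tau_{k-1})}e_k=\sum_{k\le n}c_k\,\xi_ke^{-r_k}\,w_{k,n}\,e_k,$$
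where
$$w_{k,n}=\exp\Big(-\sum_{j=k+1}^n2^{k-j}r_j\Big)\in[e^{-2},1].$$
The factor $w_{k,n}$ depends only on $\xi_{k+1},\dots,\xi_n$.

Write $\xi_ke^{-r_k}=\mu_0+\eta_k$, where $\mathbb E\eta_k=0$ and $\mu_0=(e^{-1}-e^{-2})\,\mathbb E\xi_1^+>0$. Accordingly, $X_{\tau_n}=Y_n+R_n$ with
$$Y_n=\mu_0\sum_{k\le n}c_kw_{k,n}e_k,\qquad R_n=\sum_{k\le n}c_k\eta_kw_{k,n}e_k.$$
The variables $\eta_kw_{k,n}$ are centred and orthogonal, because $\eta_k$ is independent of all later $\xi_j$. Together with (15), this gives
$$\mathbb E|R_n|^2\le C\sum_kc_k^2,\qquad\min\big(|Y_n|^2,\ |\mathbb EX_{\tau_n}|^2\big)\ge c\sum_{j\le n}j^\alpha c_j^2.\tag{17}$$

**Proof of (a).** Take $c_k=k^{-(1+\alpha)/2}$. By (17), $|Y_n|^2\ge c\log n$ while $R_n$ is bounded in $L^2$. So $|X_{\tau_n}|\to\infty$ in probability, and $X$ is a.s. unbounded on the rationals.

By (16), every interval $I$ of length $h\le2$ satisfies
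$$\langle M\rangle_I\le C\sum_kk^{-1-\alpha}\min(1,2^kh)\le C\sqrt h+C\sum_{2^k>h^{-1/2}}k^{-1-\alpha}\le C\log^{-\alpha}(2e/h).$$
Thus $V_\alpha(M)\le C$. For $0\le\theta<\alpha$, (16) also gives
$$\int_0^2a_t\log^\theta(e+a_t)\,dt\le C\sum_kk^{\theta-1-\alpha}<\infty.$$

**Proof of (b).** Choose $n$ with $2^{n+1}\le N<2^{n+2}$. Take $c_k=1_{\{k\le n\}}$ and $h=2^{-n}$. Put
$$d_i=\int_{(i-1)h}^{ih}S(ih-s)\,dM_s\quad\text{for }i\le2^{n+1},$$
and $d_i=0$ otherwise. By (16), $\sum_i\mathbb E|d_i|^2\le K^2\,\mathbb E\langle M\rangle_2\le Cn$. The discrete convolution samples $X$ on the grid $h\mathbb Z\cap[0,2]$, which contains $\tau_n$. By (17), the second moment of its maximum is at least $|\mathbb EX_{\tau_n}|^2\ge cn^{1+\alpha}$. ∎

## 7. Proofs of the corollaries

*Proof of Corollary 4.* Take $T=1$ and $a=\|g\|_{HS}^2$. On an interval $I$ of length $h$, split according to whether $a\le h^{-1/2}$. This gives
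$$\int_Ia\,dt\le h^{1/2}+\log^{-\theta}(e+h^{-1/2})\int_0^1a\log^\theta(e+a)\,dt.$$
So (1) implies $V_\theta(M)<\infty$ a.s., and Theorem 1 applies when $\theta>\theta_K$. Since $\theta_K<1$, every $\theta\ge1$ works for all semigroups. If $\theta<1$, choose $K>1$ with $\theta_K>\theta$ and apply Theorem 3(a). ∎

*Proof of Corollary 5.* We apply Theorem 1 with $\theta=1$, which is allowed for every $K$.

(a) By the Lévy–Itô decomposition, $L$ is the sum of a linear drift, a compound Poisson process, and a square-integrable martingale $M$ with $\langle M\rangle_t=ct$. The convolutions of the first two are càdlàg pathwise. Theorem 1 covers the third.

(b) Let $M=\int_0^\cdot\!\int_ZG\,d\bar\mu$ and $a_s=\int_Z|G(s,z)|^2m(dz)$. Hölder's inequality gives
$$\langle M\rangle_I\le|I|^{1-2/p}\Big(\int_0^Ta_s^{p/2}ds\Big)^{2/p}.$$
Since $p>2$, it follows that $V_1(M)^p\le C_pT^{p/2-1}\int_0^Ta_s^{p/2}ds$. Also
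$$\mathbb E\sup_t|\Delta M_t|^p\le\mathbb E\int_0^T\!\!\int_Z|G|^p\,dm\,ds.$$
Theorem 1 gives the inequality. The Poisson example of Theorem 3(a) shows that it fails for $p=2$.

(c) Here constants may also depend on the coefficients. Let $u,v$ be adapted càdlàg processes on $[0,h]$ with $u^*,v^*\in L^p$. Put $D=(u-v)^*$ and
$$M=\int_0^\cdot\big(B(u_-)-B(v_-)\big)\,dW+\int_0^\cdot\!\!\int_Z\big(G(u_-,z)-G(v_-,z)\big)\,d\bar\mu.$$
Then $d\langle M\rangle\le CD^2dt$. Since $r\log(eh/r)\le h$ for $0<r\le h$, we have $V_1(M)\le Ch^{1/2}D$ on $[0,h]$. Moreover, $\mathbb E\sup_t|\Delta M_t|^p\le Ch\,\mathbb ED^p$.

By Theorem 1, the map $\Phi$ defined by the right side of the mild equation satisfies
$$\|(\Phi u-\Phi v)^*\|_p\le C\big(h+h^{1/2}+h^{1/p}\big)\|(u-v)^*\|_p.$$
The same estimates and linear growth show that $\Phi$ maps the Banach space of adapted càdlàg processes with $\|u^*\|_p<\infty$ into itself. For small $h$, independent of $x$, it is a contraction with constant $\frac12$. Its fixed point is $2K$-Lipschitz in $x$. Iterating over finitely many intervals covers $[0,T]$. ∎
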